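\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{secondmaintheorem}{Second Main Theorem}
\newtheorem*{definitionno}{Definition}
\newtheorem*{exampleno}{The examples of Sato, Akiyama and Farmer}

\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\htop{h_{\rm top}}

\begin{document}
\title{Hamiltonian chaos in rock--paper--scissors,\\
originating from a singular orbit of fictitious play}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that two players who learn a zero-sum rock--paper--scissors game by replicator dynamics can behave chaotically. Sato, Akiyama and Farmer observed this numerically in 2002 for games in which a tie favours one of the players, while their simulations of the ordinary game indicated integrability. We show that every zero-sum rock--paper--scissors game with a completely mixed equilibrium, the ordinary one included, has horseshoes on all sufficiently high energy levels, and therefore has no second analytic integral. The topological entropy at energy $E$ is asymptotic to $\kappa\log E/E$, with an explicit constant $\kappa$ which equals $1/3$ for the ordinary game. The initial conditions with a positive Lyapunov exponent form a set of full Hausdorff dimension. The same lower bound for the entropy holds for follow-the-regularized-leader dynamics with arbitrary regularizers. The mechanism is the one van Strien found for fictitious play: orbits wind rapidly around a hexagon, and their distance to it performs a random walk.
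\end{abstract}

\section{Introduction}
Our subject is the replicator equation of a zero-sum game in which both players have three strategies. Let $A=(a_{ij})$ be the payoff matrix of the first player and let $\Delta$ be the set of probability vectors in $\R^3$. We study the flow $\phi_t$ on the interior of $\Delta\times\Delta$ given by
\begin{equation}\label{eq:rep}
\dot x_i=x_i\bigl((Ay)_i-x'Ay\bigr),\qquad
\dot y_j=y_j\bigl(x'Ay-(x'A)_j\bigr).
\end{equation}
This is the continuous-time version of learning by multiplicative weights. If the game has a Nash equilibrium $(\bar x,\bar y)$ with all components positive, then (\ref{eq:rep}) is a Hamiltonian system with two degrees of freedom \cite{Hof}, with energy
\[
H(x,y)=-\sum_i\bar x_i\log x_i-\sum_j\bar y_j\log y_j .
\]
For $E>\min H$ the level set $\Sigma_E=H^{-1}(E)$ is a three-dimensional sphere. The question is whether the motion on these spheres is integrable or chaotic.

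\begin{definitionno}[Rock--paper--scissors game]
We call $A$ a {\em rock--paper--scissors game} if it has a Nash equilibrium with all components positive and if, with indices modulo $3$,
\[
a_{i,i+1}<a_{ii}<a_{i,i-1}\quad\mbox{and}\quad a_{i-1,i}<a_{ii}<a_{i+1,i}\qquad\mbox{for all }i.
\]
\end{definitionno}

So in each row and each column a loss is worse than a tie, and a tie is worse than a win. No symmetry is assumed, and these games form an open set of matrices. We say that a point has a {\em positive Lyapunov exponent} if $\liminf_{t\to\infty}t^{-1}\log\|D\phi_t\|>0$ there.

\begin{maintheorem}
Let $A$ be a rock--paper--scissors game and let $\kappa>0$ be the constant defined in (\ref{eq:kappa}). Then the flow (\ref{eq:rep}) has the following properties.
\begin{enumerate}
\item As $E\to\infty$, its topological entropy satisfies
\[
\htop(\phi|\Sigma_E)=(\kappa+o(1))\,\frac{\log E}{E}.
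\]
\item For every sufficiently large $E$, a first return map in $\Sigma_E$ has a uniformly hyperbolic horseshoe, and every real analytic first integral on $\Sigma_E$ is constant. In particular (\ref{eq:rep}) has no analytic integral independent of $H$.
\item The points of $\Sigma_E$ with a positive Lyapunov exponent form a set whose Hausdorff dimension tends to $3$ as $E\to\infty$. In $\Delta\times\Delta$ such points form a set of Hausdorff dimension $4$.
\end{enumerate}
\end{maintheorem}

\subsection{Examples}
Sato, Akiyama and Farmer \cite{SAF} considered the matrices
\[
A_\epsilon=\begin{pmatrix}\epsilon&-1&1\\ 1&\epsilon&-1\\ -1&1&\epsilon\end{pmatrix},\qquad -1<\epsilon<1 .
\]
They found chaotic orbits numerically for $\epsilon=0.25$ and $\epsilon=0.5$. For the ordinary game, $\epsilon=0$, they saw only invariant tori and took this as an indication of integrability; see also \cite{SC}. The Main Theorem proves that there is chaos for $\epsilon\ne0$ and shows that the ordinary game is no exception.

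\begin{exampleno}
For every $\epsilon\in(-1,1)$ the replicator flow of $A_\epsilon$ is not analytically integrable, and
\[
\htop(\phi|\Sigma_E)\sim\frac{3+\epsilon^2}{9}\cdot\frac{\log E}{E}\qquad\mbox{as }E\to\infty .
\]
\end{exampleno}

Our horseshoes lie at high energy, where some probabilities are exponentially small in $E$. We make no claim about the particular energy levels simulated in \cite{SAF}, and we do not prove that the chaotic set has positive Lebesgue measure.

\subsection{Relationship to other learning rules}\label{sub:ftrl}
The chaos does not depend on the exponential form of the rule. Let $\mathcal R_1,\mathcal R_2$ be continuous strongly convex functions on $\Delta$, called {\em regularizers}, and put $\Phi_i(u)=\max_{x\in\Delta}(x\cdot u-\mathcal R_i(x))$. The maximizer is $\nabla\Phi_i(u)$, and it is Lipschitz in $u$. In {\em follow-the-regularized-leader} dynamics the players keep score vectors $u,v\in\R^3$, which evolve by
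\begin{equation}\label{eq:ftrl}
\dot u=Ay,\quad \dot v=-A'x,\qquad x=\nabla\Phi_1(u),\quad y=\nabla\Phi_2(v).
\end{equation}
Adding a constant to all scores of one player changes nothing, so (\ref{eq:ftrl}) defines a flow $\phi_t$ on the four-dimensional quotient space $V$. It conserves
\[
H=\Phi_1(u)-\bar x\cdot u+\Phi_2(v)-\bar y\cdot v,
\]
see \cite{MPP,BP}, and we again write $\Sigma_E=H^{-1}(E)$. For $\mathcal R_i(x)=\sum_k x_k\log x_k$, the map $(u,v)\mapsto(x,y)$ is an analytic conjugacy with (\ref{eq:rep}) and the two definitions of $H$ agree.

\begin{secondmaintheorem}
Let $A$ be a rock--paper--scissors game and let $\mathcal R_1,\mathcal R_2$ be any regularizers. Then there is $c>0$ such that the flow (\ref{eq:ftrl}) has the following properties.
\begin{enumerate}
\item For every sufficiently large $E$, a first return map in $\Sigma_E$ has a compact forward invariant set which factors onto the full shift on at least $c\,(E/\log^2E)^6$ symbols.
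\item $\htop(\phi|\Sigma_E)\ge(\kappa-o(1))\log E/E$, with the same $\kappa$ as before.
\end{enumerate}
\end{secondmaintheorem}

\subsection{Relationship with other papers}
The example of \cite{SAF} has become a standard illustration of chaos in learning, but as far as we know the evidence for it has remained numerical. Switching near the heteroclinic network in the boundary of $\Delta\times\Delta$ was studied by Aguiar and Castro \cite{AC} and by Olszowiec \cite{Ol}. The closest rigorous work we know of is by Alishah, Duarte and Peixe \cite{ADP}. They approximate Hamiltonian polymatrix replicator systems near the boundary by piecewise linear maps, and use this to find chaotic sets in a particular example with more strategies. The general link between replicator and best response dynamics is due to Hofbauer, Sorin and Viossat \cite{HSV}. Sensitive dependence for multiplicative weights in discrete time \cite{CP} comes from volume expansion, which is absent here.

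Our horseshoe is built by stretching along paths, as in Kennedy and Yorke \cite{KY} and Papini and Zanolin \cite{PZ}. To pass from entropy to hyperbolicity and dimension we use theorems of Katok and Young, stated in Section~\ref{sec:proof}.

\subsection{Relationship with the literature on fictitious play}
The idea behind the proof comes from van Strien \cite{vS}, see also \cite{vSS,OvS}. He showed that fictitious play in a zero-sum game projects to a Hamiltonian flow with piecewise constant velocity. In our notation this is (\ref{eq:ftrl}) with $\Phi_i(u)=\max_k u_k$. For games near $A_\epsilon$ with $\epsilon=\sqrt5-2$ (after relabelling strategies and rescaling payoffs) he described a periodic orbit $\Gamma$, a hexagon along which both players are indifferent between two strategies. An orbit at distance $\rho$ from $\Gamma$ winds around it at a rate of order $1/\rho$, and the return map changes the distance by a factor that depends on the angle. The result is a random walk in the distance, and infinite topological entropy.

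At energy $E$ the flow (\ref{eq:ftrl}) is a smoothing of this flow, with a hexagon of size $E$. We show that the mechanism is present in every rock--paper--scissors game, and that it survives the smoothing down to distance $\log^2E$ from the hexagon. There an orbit makes about $E/\log^2E$ turns along each edge, which accounts for the factor $\log E$ in the entropy. For the replicator equation we also show that no orbit is substantially more unstable than these. We work directly with the smoothed flow and use no theorem from \cite{vS,vSS}.

\subsection{The organization of this paper}
Section~\ref{sec:sub} introduces six $2\times2$ subgames, one for each edge of the hexagon. Section~\ref{sec:edge} follows an orbit along one edge, and Section~\ref{sec:horse} constructs the horseshoe. These three sections apply to arbitrary regularizers. Section~\ref{sec:der} bounds the derivative of the replicator flow, and Section~\ref{sec:proof} completes the proofs.

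\subsection{Notation and terminology}
A prime denotes a transpose, $s^+=\max(s,0)$, and $|\cdot|$ is a Euclidean norm. The letters $c,C$ denote positive constants which may change from line to line. These constants, and those in $O(\cdot)$ and $\asymp$, depend only on the game and the regularizers. The symbol $o(1)$ refers to $E\to\infty$ and is uniform in the orbit. Throughout, $A$ is a rock--paper--scissors game and $E$ is large.

\section{$H$ and the six subgames}\label{sec:sub}
It is convenient to number the strategies of both players together by $\Z/6\Z$. Give the rows $3,2,1$ the labels $0,2,4$ and the columns $1,3,2$ the labels $1,3,5$. Let $G_{mn}$ be the payoff of strategy $m$ against strategy $n$, and put $G_{mn}=0$ if $m-n$ is even. Then $G'=-G$, and the inequalities which define a rock--paper--scissors game become
\begin{equation}\label{eq:G}
G_{m,m+1}<G_{m,m+3}<G_{m,m-1}\qquad\mbox{for all }m.
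\end{equation}
These hypotheses are invariant under $m\mapsto m+1$, so we may always take $m=0$ in proofs.

Collect the scores in $w\in\R^6$, the mixed strategies in $z$, and the equilibrium in $p$. With $\Phi(w)=\Phi_1(u)+\Phi_2(v)$ we have
\[
\dot w=X(w):=Gz,\qquad z=\nabla\Phi(w),\qquad H=\Phi(w)-p\cdot w .
\]
Define functions on $V$ by
\[
f_m=w_{m+2}-w_m,\qquad g_m=\max(w_m,w_{m+2},w_{m+4})-w_m .
\]
So $g_m\ge0$ is the amount by which strategy $m$ lags behind, and $f_m+f_{m+2}+f_{m+4}=0$. Along orbits these functions are Lipschitz in time, with a uniform constant $C_0$.

\begin{lemma}\label{lem:basic}
We have $z_mg_m\le C$ and $H=\sum_m p_mg_m+O(1)$. For each fixed $q\in\Delta\times\Delta$,
\begin{equation}\label{eq:fenchel}
\frac{d}{dt}\bigl(\Phi(w)-q\cdot w\bigr)=(z-q)\cdot Gq .
\end{equation}
In particular $H$ is conserved.
\end{lemma}
\begin{proof}
Compare the maximizer in the definition of $\Phi_i$ with the best pure strategy. This shows that the sum of $z_mg_m$ over the strategies of player $i$ is at most $\max\mathcal R_i-\min\mathcal R_i$. The formula for $H$ holds because $\Phi_i(u)=\max_ku_k+O(1)$. The left side of (\ref{eq:fenchel}) is $(z-q)\cdot Gz$, which equals $(z-q)\cdot Gq$ since $G$ is antisymmetric. Finally, $Gp$ is constant on the strategies of each player, so $(z-p)\cdot Gp=0$.
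\end{proof}

Thus $H$ is convex and proper on $V$, and $\Sigma_E$ bounds a convex body.

\begin{lemma}\label{lem:signs}
The derivative $\dot f_m$ is a linear combination of $z_{m+1},z_{m+3},z_{m+5}$ whose coefficients have the signs $+,-,-$. Consequently there are $M,c_0>0$ such that
\[
g_{m+1}\ge M\ \Longrightarrow\ \dot f_m\le-c_0,\qquad\quad
g_{m+3},\,g_{m+5}\ge M\ \Longrightarrow\ \dot f_m\ge c_0 .
\]
\end{lemma}
\begin{proof}
The coefficient of $z_n$ is $G_{m+2,n}-G_{mn}=G_{nm}-G_{n,m+2}$, and its sign is given by (\ref{eq:G}). Now use $z_n\le C/g_n$ and $z_{m+1}+z_{m+3}+z_{m+5}=1$.
\end{proof}

In words, strategy $m$ dominates strategy $m+2$ once strategy $m+1$ is out of use. It follows that the flow has no stationary point at high energy. It also follows that the linear equations for $p$ are nonsingular: a line of solutions would meet a face $z_{m+1}=0$ of $\Delta\times\Delta$. So $p$ is unique and persists when $A$ is perturbed.

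\medskip
{\em Subgame $m$} is obtained by deleting the strategies $m$ and $m+1$. We associate to it
\[
\zeta_m=(\xi,\eta)=(f_{m+2},f_{m+3})\qquad\mbox{and}\qquad\omega=z_m+z_{m+1}.
\]
Take $m=0$ and put
\[
d=G_{43}-G_{45}+G_{25}-G_{23},\qquad a=\frac{G_{25}-G_{23}}{d},\qquad b=\frac{G_{43}-G_{23}}{d}.
\]
By (\ref{eq:G}) and antisymmetry, $d>0$ and $a,b\in(0,1)$. Substituting $z_2=1-z_4-z_0$ and $z_3=1-z_5-z_1$ in $\dot w=Gz$ gives
\begin{equation}\label{eq:planar}
\dot\xi=-d\,(z_5-b)+O(\omega),\qquad \dot\eta=d\,(z_4-a)+O(\omega).
\end{equation}
The equilibrium of the subgame is $\bar z=(0,0,1-a,1-b,a,b)$. It satisfies $(G\bar z)_2=(G\bar z)_4$ and $(G\bar z)_3=(G\bar z)_5$. With $e_n$ the unit vectors,
\begin{equation}\label{eq:zbar}
z-\bar z=(z_4-a)(e_4-e_2)+(z_5-b)(e_5-e_3)+O(\omega).
\end{equation}
For general $m$ we write $a_m,b_m,\bar z^m$ for the corresponding objects. By Lemma~\ref{lem:signs},
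\[
\alpha_m:=(G\bar z^m)_m-(G\bar z^m)_{m+2}>0 .
\]
This is the rate at which the deleted strategy $m$ catches up. The constant in the Main Theorem is the harmonic mean of the numbers $p_m\alpha_m$:
\begin{equation}\label{eq:kappa}
\kappa=\frac6\tau,\qquad \tau=\sum_{m=0}^5\frac1{p_m\alpha_m}.
\end{equation}

\begin{remark}\label{rem:saf}
For $A_\epsilon$ we have $p_m=1/3$, $b_0=2/(3+\epsilon)$ and
\[
\alpha_0=(1+\epsilon)(1-b_0)+(1-\epsilon)b_0=\frac{3+\epsilon^2}{3+\epsilon}.
\]
The same holds for all even $m$, and for odd $m$ one replaces $\epsilon$ by $-\epsilon$. Hence $\tau=54/(3+\epsilon^2)$ and $\kappa=(3+\epsilon^2)/9$.
\end{remark}

We measure the size of $\zeta_m$ by
\[
K_m(\xi,\eta)=\xi^+-a_m\xi+\eta^+-b_m\eta\ \asymp\ |(\xi,\eta)| .
\]
This is the piecewise affine Hamiltonian which \cite{vS} associates to subgame $m$, and its level sets are quadrilaterals. The source of the chaos is that consecutive quadrilaterals never match.

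\begin{lemma}\label{lem:mismatch}
There is $\lambda\in(1,2)$ with the following property. For each $m$, the ratio
\[
K_{m+1}(\eta,-\xi)\,/\,K_m(\xi,\eta)
\]
is greater than $\lambda^3$ on one half of the axis $\xi=0$, and less than $\lambda^{-3}$ on the other half.
\end{lemma}
\begin{proof}
For $m=0$ the two values are $(1-a_1)/(1-b_0)$ and $a_1/b_0$, so it suffices to show that $a_1\ne b_0$. The odd parts of $\bar z^0$ and $\bar z^1$ are both supported on $\{3,5\}$, and give strategy $5$ the weights $b_0$ and $a_1$. The first makes strategies $2$ and $4$ equally good, and the second makes $4$ and $0$ equally good. So $a_1=b_0$ would imply $\alpha_0=0$.
\end{proof}

\section{Following an edge of the hexagon}\label{sec:edge}
Let
\[
U_m=\{w\in V;\ f_m\ge0\ge f_{m-1}\}.
\]
In $U_0$ we have $w_0\le w_2$ and $w_1\le w_5$. So $g_2,\dots,g_5\le|\zeta_0|$ there, while $g_0=f_0+O(|\zeta_0|)$ and $g_1=-f_5+O(|\zeta_0|)$. By Lemma~\ref{lem:basic},
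\begin{equation}\label{eq:energy}
H=p_mf_m-p_{m+1}f_{m-1}+O(|\zeta_m|+1)\qquad\mbox{in }U_m .
\end{equation}
The segment $\{w\in U_m;\ \zeta_m=0,\ p_mf_m-p_{m+1}f_{m-1}=E\}$ is the $m$-th edge of the hexagon.

\begin{prop}\label{prop:passage}
There are constants $\delta_0>0$ and $\beta_m>0$ such that the following holds for large $E$. Let $w(t)$ be an orbit in $\Sigma_E$ with $w(0)\in U_m$ and $|\zeta_m(0)|\le\delta_0E$. Let $T$ be the first time $t\ge0$ at which $f_m=0$, and put $K=K_m(\zeta_m(0))$.
\begin{enumerate}
\item We have $T\le CE$ and $\dot f_m(T)\le-c_0$. The orbit stays in $U_m$ up to time $T$, with $f_{m-1}<0$ on $(0,T]$, and on $[0,T]$
\[
f_m(t)\ge c_0(T-t)-C,\qquad -f_{m-1}(t)\ge c_0t-C .
\]
\item $K_m(\zeta_m(t))=K+O(\log E)$ on $[0,T]$.
\item $w(T)\in U_{m+1}$. If $\zeta_m(T)=(\xi,\eta)$, then $\zeta_{m+1}(T)=(\eta,-\xi)$. In particular $|\zeta_{m+1}(T)|\le C(|\zeta_m(0)|+\log E)$.
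\item If $f_{m-1}(0)=0$, then $T=E/(p_m\alpha_m)+O(K+\log E)$.
\item If $f_{m-1}(0)=0$ and $\log^2E\le K\le2E/\log E$, then $\zeta_m(t)\ne0$ on $[0,T]$, and the polar angle of $\zeta_m$ increases over this interval by $(\beta_m+o(1))E/K$.
\end{enumerate}
\end{prop}

We call the orbit segment $w|[0,T]$ a {\em passage}, and we call it {\em complete} if $f_{m-1}(0)=0$.

\begin{proof}
Take $m=0$ and write $\zeta=\zeta_0=(\xi,\eta)$.

1. Put $F=f_0$ and $F^*=-f_5$. Since $g_0\ge F$ and $g_1\ge F^*$, Lemma~\ref{lem:signs} gives
\[
F\ge M\ \Longrightarrow\ \dot F^*\ge c_0,\qquad\quad F^*\ge M\ \Longrightarrow\ \dot F\le-c_0 .
\]
If $\delta_0$ is small, then $F(0)+F^*(0)\asymp E$ by (\ref{eq:energy}). Let $t_1$ be the first time $t\geq 0$ at which $F\le M$. On $[0,t_1]$ we have $F^*(t)\ge c_0t$. Hence $\dot F\le-c_0$ for $M/c_0\le t\le t_1$, and so $t_1\le CE$.

The function $F+(C_0/c_0)F^*$ does not decrease on $[0,t_1]$, and therefore $F^*(t_1)\ge cE$. So $F^*\ge M$ and $\dot F\le-c_0$ on $[t_1,t_1+M/c_0]$, and $T$ lies in this interval. We have now shown that $\dot F\le-c_0$ on $[0,T]$ except during an initial interval of bounded length. Likewise $\dot F^*\ge c_0$ except during a final interval of bounded length, in which $F^*\ge M$. This proves part 1.

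Since $z_0\le C/(1+F)$ and $z_1\le C/(1+F^*)$, it follows that
\begin{equation}\label{eq:omega}
\int_0^T\omega\,dt\le C\log E .
\end{equation}

2. In $U_0$ the largest scores of the two players are $w_2+\xi^+$ and $w_3+\eta^+$. Hence $\Phi(w)-\bar z\cdot w=K_0(\zeta)+O(1)$. By (\ref{eq:fenchel}) and (\ref{eq:zbar}), the left side has derivative $O(\omega)$, because $G\bar z$ is orthogonal to $e_4-e_2$ and $e_5-e_3$. Now apply (\ref{eq:omega}).

3. At time $T$ we have $f_0=0$, so $f_4=-f_2$ and $\zeta_1=(f_3,f_4)=(\eta,-\xi)$. By (\ref{eq:energy}) and part 2, $f_1=-f_5-\eta\ge cE$ at time $T$ if $\delta_0$ is small. So $w(T)\in U_1$.

4. By (\ref{eq:planar}), (\ref{eq:omega}) and part 2, the integrals of $z_4-a$ and $z_5-b$ over $[0,T]$ are $O(K+\log E)$. So (\ref{eq:zbar}) gives
\[
w(T)-w(0)=T\,G\bar z+O(K+\log E),
\]
and hence $f_0(0)=\alpha_0T+O(K+\log E)$. On the other hand, (\ref{eq:energy}) gives $p_0f_0(0)=E+O(K+1)$.

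5. By part 2, $K_0(\zeta(t))=(1+o(1))K$, and in particular $\zeta(t)\ne0$. If $\xi\ge0$, then $\xi-\xi z_4=\xi z_2+\xi z_0$ and $\xi z_2\le g_2z_2\le C$. If $\xi<0$, then $|\xi|z_4\le g_4z_4\le C$. In both cases $\xi z_4=\xi^++O(1+K\omega)$, and in the same way $\eta z_5=\eta^++O(1+K\omega)$. So (\ref{eq:planar}) gives
\[
\xi\dot\eta-\eta\dot\xi=d\,K_0(\zeta)+O(1+K\omega).
\]
Together with (\ref{eq:omega}) this yields
\[
\int_0^T\frac{\xi\dot\eta-\eta\dot\xi}{K_0(\zeta)^2}\,dt=(1+o(1))\frac{d\,T}{K}+O\Bigl(\frac{\log E}{K}\Bigr).
\]
In terms of the polar angle $\vartheta$, the left side is $\int K_0(\cos\vartheta,\sin\vartheta)^{-2}d\vartheta$. The integrand is periodic, with mean $\gamma>0$ say. So the integral is $\gamma$ times the increase of $\vartheta$, plus $O(1)$. Since $E/K\to\infty$, part 4 gives the result with $\beta_0=d/(\gamma p_0\alpha_0)$.
\end{proof}

\section{A horseshoe with random walk behaviour}\label{sec:horse}
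Define the sections
\[
S_m=\{w\in\Sigma_E\cap U_m;\ f_{m-1}=0,\ |\zeta_m|\le\delta_0E\}.
\]
Fix $\zeta_m$ with $|\zeta_m|\le\delta_0E$ and put $f_{m-1}=0$. Then $H$ is a convex function of $f_m$ which tends to infinity, and by (\ref{eq:energy}) it is less than $E$ at $f_m=0$, provided $\delta_0$ is small. So it takes the value $E$ at exactly one $f_m>0$, and its derivative there is positive. Therefore $\zeta_m$ is a global coordinate on $S_m$. The flow is transverse to $S_m$ by Lemma~\ref{lem:signs}.

For $w\in S_m$ let $P_m(w)$ be the endpoint of the passage starting at $w$. By part 1 of Proposition~\ref{prop:passage}, the passage time is continuous and $P_m$ is continuous and injective.

Call $\rho$ a {\em scale} if $\log^2E\le\rho\le E/\log E$. For a scale $\rho$ consider the half annulus
\[
B_m(\rho)=\{w\in S_m;\ \rho\le K_m(\zeta_m)\le\lambda\rho,\ f_{m+3}\ge0\}.
\]
A {\em crossing} of $B_m(\rho)$ is a path in this set which joins the inner side $K_m=\rho$ to the outer side $K_m=\lambda\rho$, in either direction. For $w\in B_m(\rho)$ take the polar angle of $\zeta_m$ in $[0,\pi]$, continue it along the passage, and let $\Theta_m(w)$ be its final value. This is a continuous function of $w$. By part 5 of Proposition~\ref{prop:passage},
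\[
\Theta_m=(\beta_m+o(1))\frac{E}{\rho}\ \mbox{ on the inner side},\qquad
\Theta_m=(\beta_m+o(1))\frac{E}{\lambda\rho}\ \mbox{ on the outer side}.
\]
Let $I_m(\rho)$ be the set of integers $j$ for which $[2\pi j,2\pi j+2\pi]$ lies above all values of $\Theta_m$ on the outer side and below all its values on the inner side. Then
\begin{equation}\label{eq:count}
\#I_m(\rho)\ge cE/\rho .
\end{equation}
For $j\in I_m(\rho)$ define
\[
Q_m(\rho,j)=\{w\in B_m(\rho);\ \pi/2\le\Theta_m(w)-2\pi j\le3\pi/2\}.
\]
These sets are compact and pairwise disjoint. The symbol $j$ counts the turns which the orbit makes around the $m$-th edge.

\begin{lemma}\label{lem:stretch}
Let $\rho,\tilde\rho$ be scales with $\lambda^{-1}\le\tilde\rho/\rho\le\lambda$, and let $j\in I_m(\rho)$. Then each crossing of $B_m(\rho)$ has a subpath in $Q_m(\rho,j)$ which $P_m$ maps to a crossing of $B_{m+1}(\tilde\rho)$.
\end{lemma}
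\begin{proof}
By the choice of $j$, there is a subpath in $Q_m(\rho,j)$ along which $\Theta_m-2\pi j$ runs from one end of $[\pi/2,3\pi/2]$ to the other. For a point of this subpath, let $(\xi,\eta)$ be the value of $\zeta_m$ at the end of its passage. Then $\xi\le0$, and the two endpoints of the subpath give points on opposite halves of the axis $\xi=0$. By part 2 of Proposition~\ref{prop:passage} and since $\rho\ge\log^2E$,
\[
\rho/\lambda\le K_m(\xi,\eta)\le\lambda^2\rho .
\]
By part 3, the image of the subpath lies in $S_{m+1}$ and has $\zeta_{m+1}=(\eta,-\xi)$. So $f_{m+4}=-\xi\ge0$ on the image. By Lemma~\ref{lem:mismatch}, $K_{m+1}>\lambda^2\rho\ge\lambda\tilde\rho$ at one endpoint of the image, and $K_{m+1}<\rho/\lambda\le\tilde\rho$ at the other. Hence the image contains a crossing of $B_{m+1}(\tilde\rho)$.
\end{proof}

So both the distance to the hexagon and the number of turns can be prescribed. The next theorem is the counterpart, for regularized learning, of the random walk in \cite{vS}. Subscripts of $P$, $I$ and $Q$ are read modulo $6$.

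\begin{theorem}\label{thm:walk}
Let $\rho_0,\rho_1,\dots$ be scales with $\lambda^{-1}\le\rho_{n+1}/\rho_n\le\lambda$, and let $j_n\in I_n(\rho_n)$. Then there are points $w^n\in Q_n(\rho_n,j_n)$ with $w^{n+1}=P_n(w^n)$ for all $n\ge0$.
\end{theorem}
\begin{proof}
Start with a radial crossing of $B_0(\rho_0)$ and apply Lemma~\ref{lem:stretch} repeatedly. This produces a nested sequence of compact subpaths, and any point in their intersection can be taken as $w^0$.
\end{proof}

Now fix $\rho=\log^2E$ and put $P=P_5\circ\dots\circ P_0$. Let $\Lambda\subset B_0(\rho)$ be the set of all points $w^0$ as in Theorem~\ref{thm:walk} with $\rho_n=\rho$ for every $n$ and with arbitrary $j_n\in I_n(\rho)$.

\begin{prop}\label{prop:shift}
The set $\Lambda$ is compact and $P(\Lambda)\subset\Lambda$. On $\Lambda$, the map $P$ is the first return map to $B_0(\rho)$, with return time $(\tau+o(1))E$, and it factors onto the full one-sided shift on at least $c\,(E/\log^2E)^6$ symbols. Moreover, $\Lambda$ carries an ergodic $P$-invariant probability measure $\mu$ with
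\begin{equation}\label{eq:hmu}
h_\mu(P)\ge(6-o(1))\log E .
\end{equation}
\end{prop}
\begin{proof}
Compactness and invariance follow from the definition. On $B_0(\rho)$ we have $f_5=0$ and $g_0\ge cE$. For an orbit starting in $\Lambda$, we have $f_5\ne0$ in the interior of the passages $0$ and $5$, and $g_0=O(\rho)$ throughout the passages $1$ to $4$. So $P$ is the first return map. The return time is given by part 4 of Proposition~\ref{prop:passage}.

The sets $Q_m(\rho,j)$ are compact and disjoint, so the itinerary $(j_n)$ depends continuously on $w^0\in\Lambda$. By Theorem~\ref{thm:walk} every itinerary occurs. Grouping the symbols in blocks of six gives a factor map onto the full shift on $\prod_m\#I_m(\rho)$ symbols. The last two assertions follow from (\ref{eq:count}) and the variational principle.
\end{proof}

\section{The growth of derivatives}\label{sec:der}
In this section we specialize to the replicator flow, so that
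\[
z_m=\frac{e^{w_m}}{e^{w_m}+e^{w_{m+2}}+e^{w_{m+4}}}\le e^{-g_m}.
\]
We first show that derivatives grow at most linearly during a passage. We do this by comparison with the integrable flow of the subgame.

Take $m=0$, let $\ell(s)=e^s/(1+e^s)$, and define a vector field on $V$ by
\[
Y(w)=G\hat z,\qquad \hat z=\bigl(0,\,0,\,1-\ell(\xi),\,1-\ell(\eta),\,\ell(\xi),\,\ell(\eta)\bigr).
\]
Its derivative $DY$ is globally Lipschitz. We have $z_n=(1-z_0)\hat z_n$ for $n=2,4$ and $z_n=(1-z_1)\hat z_n$ for $n=3,5$. Also $|\nabla z_n|\le Cz_n$ for all $n$. Therefore
\begin{equation}\label{eq:XY}
|X-Y|+\|DX-DY\|\le C\omega .
\end{equation}

\begin{lemma}\label{lem:integrable}
The flow $\psi_t$ of $Y$ satisfies $\|D\psi_t(w)\|\le C(1+|t|)$ for all $w\in V$ and $t\in\R$.
\end{lemma}
\begin{proof}
For $Y$, equations (\ref{eq:planar}) and (\ref{eq:zbar}) hold with $\hat z$ in place of $z$ and without error terms. Hence
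\[
\psi_t(w)=w+t\,G\bar z+L\bigl(\zeta(t)-\zeta(0)\bigr)
\]
for a fixed linear map $L$. Here $\dot\zeta=d\,J\nabla k(\zeta)$, where $J$ is the rotation by $\pi/2$ and
\[
k(\xi,\eta)=\log(1+e^\xi)-a\xi+\log(1+e^\eta)-b\eta .
\]
So it suffices to prove the bound for this planar flow.

The function $k$ has bounded second derivatives and a nondegenerate minimum. Its gradient $(\ell(\xi)-a,\ell(\eta)-b)$ is bounded, and it is bounded away from zero outside each neighbourhood of the minimum. Hence $|\nabla k|^2\asymp\min(1,k-\min k)$. Since $k$ is conserved, each nonstationary orbit has a number $\nu>0$ such that $|\nabla k|\asymp\nu$ along the whole orbit.

Let $\upsilon(t)$ solve the linearized equation along such an orbit, and write
\[
\upsilon=q\,J\nabla k+nN,\qquad N=\nabla k/|\nabla k|^2 .
\]
The coefficient $n=\nabla k\cdot\upsilon$ is constant, and $|n|\le C\nu|\upsilon(0)|$. Since $J\nabla k$ itself solves the linearized equation,
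\[
\dot q\,J\nabla k=n\,\bigl(d\,J\,\nabla^2k\,N-\dot N\bigr).
\]
Now $|N|+|\dot N|\le C/\nu$, so $\nu|\dot q|\le C|\upsilon(0)|$. Also $\nu|q(0)|\le C|\upsilon(0)|$. It follows that $|\upsilon(t)|\le C(1+|t|)|\upsilon(0)|$. At the stationary point the bound holds by continuity.
\end{proof}

\begin{prop}\label{prop:near}
For every passage, complete or not, $\|D\phi_T(w(0))\|\le CE$.
\end{prop}
\begin{proof}
Put $\sigma(t)=\exp(-c_0\min(t,T-t))$. By part 1 of Proposition~\ref{prop:passage} we have $\omega(t)\le C\sigma(t)$. Let $\tilde w(t)=\psi_{t-T/2}(w(T/2))$. The derivative of $s\mapsto\psi_{t-s}(w(s))$ is $D\psi_{t-s}\,(X-Y)(w(s))$. So (\ref{eq:XY}) and Lemma~\ref{lem:integrable} give
\[
|w(t)-\tilde w(t)|\le C\,\Bigl|\int_{T/2}^t(1+|t-s|)\,\sigma(s)\,ds\Bigr|\le C\sigma(t).
\]
In the last step we used that $\sigma(s)=\sigma(t)e^{-c_0|t-s|}$ for $s$ between $T/2$ and $t$. Consequently
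\[
DX(w(t))=DY(\tilde w(t))+O(\sigma(t)).
\]
Put $u(t)=\|D\phi_t(w(0))\|/(1+t)$. Variation of constants and Lemma~\ref{lem:integrable} give
\[
u(t)\le C+C\int_0^t\frac{(1+t-s)(1+s)}{1+t}\,\sigma(s)\,u(s)\,ds .
\]
The fraction is at most $1+\min(s,t-s)\le1+\min(s,T-s)$. The integral of $(1+\min(s,T-s))\sigma(s)$ over $[0,T]$ is bounded independently of $T$. So $u(T)\le C$ by Gronwall's inequality, and the result follows from $T\le CE$.
\end{proof}

Next we treat the rest of the energy level. The distance to the hexagon is measured by
\[
r(w)=\min_m\ \max(g_{m+2},g_{m+3},g_{m+4},g_{m+5}).
\]

\begin{lemma}\label{lem:far}
Let $\delta>0$ be sufficiently small, let $E$ be large in terms of $\delta$, and let $w\in\Sigma_E$.
\begin{enumerate}
\item If $r(w)<\delta E$, then $w\in U_m$ and $|\zeta_m|\le2\delta E$ for some $m$.
\item If $r(w)\ge\delta E$, then $\|D\phi_t(w)\|\le C$ for $0\le t\le\delta E/(2C_0)$.
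\end{enumerate}
\end{lemma}
\begin{proof}
1. We may assume that $g_2,\dots,g_5<\delta E$. If $f_0\ge0\ge f_5$, take $m=0$. If $f_0<0$, then also $g_0<\delta E$, so $g_1\ge cE$ by Lemma~\ref{lem:basic}. Hence $f_1>0$ and we can take $m=1$. If $f_5>0$, then in the same way $g_1<\delta E$, $g_0\ge cE$ and $f_4<0$, and we can take $m=5$.

2. Differentiating $z$ shows that $\|DX\|\le C\sum_mz_mz_{m+2}$. By Gronwall's inequality it suffices to bound the integral of each term over the given time interval. Consider $z_0z_2$.

Each of the sets $\{0,1,2,3\}$ and $\{5,0,1,2\}$ contains an index $n$ with $g_n(w)\ge\delta E$, and then $g_n\ge\delta E/2$ throughout the interval. If this happens for $n=0$ or $n=2$, then $z_0z_2\le e^{-\delta E/2}$ and we are done. Otherwise it happens for $n=1$, or for both $n=3$ and $n=5$. Then Lemma~\ref{lem:signs} shows that $f_0$ is monotone with $|\dot f_0|\ge c_0$. Since $z_0z_2\le e^{-|f_0|}$, the integral is at most $2/c_0$.
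\end{proof}

\begin{theorem}\label{thm:upper}
Uniformly in $w\in\Sigma_E$,
\[
\limsup_{t\to\infty}\frac1t\log\|D\phi_t(w)\|\le(\kappa+o(1))\frac{\log E}{E}.
\]
\end{theorem}
\begin{proof}
Fix a large integer $N$. By part 3 of Proposition~\ref{prop:passage} we can choose $\delta=\delta(N)>0$ with the following property for large $E$. A point of $\Sigma_E\cap U_m$ with $|\zeta_m|\le2\delta E$ is followed by $6N+1$ consecutive passages, each of which starts with $|\zeta|\le\min(\delta_0,1/N)E$.

Divide the forward orbit of $w$ into consecutive blocks as follows. If $r\ge\delta E$ at the start of a block, let the block have duration $\delta E/(2C_0)$. By Lemma~\ref{lem:far}, the logarithm of the norm of the derivative over this block, divided by its duration, is at most $C/(\delta E)$.

If $r<\delta E$ at the start of a block, let the block consist of the next $6N+1$ passages, which exist by Lemma~\ref{lem:far} and the choice of $\delta$. All but the first are complete. By part 4 of Proposition~\ref{prop:passage}, the block lasts at least $(N\tau-C)E$. By Proposition~\ref{prop:near}, the corresponding quotient is at most
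\[
\frac{(6N+1)\log(CE)}{(N\tau-C)E}.
\]
For large $E$ this exceeds $C/(\delta E)$. For fixed $E$ the blocks have bounded duration, so the displayed number also bounds the $\limsup$. Now let $E\to\infty$ and then $N\to\infty$.
\end{proof}

\section{The proof of the two Main Theorems}\label{sec:proof}
We use the following results. Let $\mu$ be an ergodic measure of positive entropy for a $C^2$ diffeomorphism of a compact surface. By Ruelle's inequality \cite{Ru}, its Lyapunov exponents satisfy $\chi^+>0>\chi^-$.
\begin{itemize}
\item (Katok \cite{Ka}; in this form see \cite{ACW}.) Every neighbourhood of the support of $\mu$ contains a horseshoe, that is, a transitive, locally maximal, uniformly hyperbolic Cantor set.
\item (Young \cite{Yo}.) Every set of full $\mu$-measure has Hausdorff dimension at least $h_\mu\,(1/\chi^++1/|\chi^-|)$.
\end{itemize}

\begin{proof}[Proof of the Second Main Theorem]
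Part 1 is contained in Proposition~\ref{prop:shift}. The map $P$ is an injective first return map, so $\mu$ induces an invariant probability measure for the flow. By Abramov's formula, its entropy is $h_\mu(P)$ divided by the mean return time. By (\ref{eq:hmu}) this is at least
\[
\frac{(6-o(1))\log E}{(\tau+o(1))E}=(\kappa-o(1))\frac{\log E}{E}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the Main Theorem]
1. The lower bound has just been proved. The vector field $X$ is divergence free, because the scores of each player move with a velocity which depends only on those of the other. So the flow preserves a smooth volume on $\Sigma_E$, and the three Lyapunov exponents of any invariant measure on $\Sigma_E$ have sum zero. One of them, in the direction of the flow, is zero. So at most one is positive. By Ruelle's inequality, which bounds the entropy by the sum of the positive exponents, and by the variational principle, the upper bound follows from Theorem~\ref{thm:upper}.

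2. By part 3 of Proposition~\ref{prop:passage}, there is $\delta_1>0$ such that $P$ is defined on the disc $\{|\zeta_0|\le\delta_1E\}\subset S_0$. This disc contains $\Lambda$ in its interior. By transversality, $P$ is an analytic embedding of the disc into $S_0$, and it preserves the area form given by the flux of the invariant volume. In particular it preserves orientation, so it extends to a smooth diffeomorphism of the two-sphere \cite{Pa}. Katok's theorem, applied to the measure $\mu$ of Proposition~\ref{prop:shift}, gives a horseshoe $\Lambda^*$ for $P$ inside the disc.

We now apply the classical argument for non-integrability \cite{Mo}. An analytic first integral $\mathcal I$ on $\Sigma_E$ takes a single value on the transitive set $\Lambda^*$, and hence on the stable curves of its points. Infinitely many of these curves accumulate on the local stable curve of a given point of $\Lambda^*$. So $\mathcal I$ takes this value at infinitely many points, and therefore at all points, of each short line segment in the $\zeta_0$-plane which crosses that curve transversally. Such segments fill an open subset of $S_0$. Thus $\mathcal I$ is constant on an open subset of $\Sigma_E$, and hence on all of $\Sigma_E$. If $\mathcal I$ is an analytic integral on the whole phase space, then $d\mathcal I\wedge dH$ vanishes wherever $H$ is large, and so it vanishes identically.

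3. The derivative of $P^n$ is obtained from the derivative of the flow over $6n$ passages by projecting along $X$ onto the tangent plane of $S_0$. This projection has bounded norm. So Proposition~\ref{prop:near} gives $\chi^+\le6\log(CE)$ for the measure $\mu$. Since $P$ preserves area, $\chi^-=-\chi^+$.

Let $Z\subset\Lambda$ be the set of points whose top Lyapunov exponent for $P$ is $\chi^+$. Then $\mu(Z)=1$, and Young's theorem and (\ref{eq:hmu}) give
\[
\dim_HZ\ge\frac{2h_\mu(P)}{\chi^+}\ge2-o(1).
\]
The return time is bounded on $\Lambda$, so every point on an orbit through $Z$ has a positive Lyapunov exponent for the flow. These orbits contain a bi-Lipschitz copy of the product of $Z$ with an interval, which has dimension at least $3-o(1)$.

Finally, let $\mathcal C\subset V$ be the set of all points with a positive Lyapunov exponent, and let $s<3$. We have shown that the Hausdorff measure $\mathcal H^s(\mathcal C\cap\Sigma_E)$ is infinite for all large $E$. Since $H$ is Lipschitz on $V$, Eilenberg's inequality \cite[2.10.25]{Fe} gives
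\[
\int^*\mathcal H^s(\mathcal C\cap\Sigma_E)\,dE\le C_s\,\mathcal H^{s+1}(\mathcal C).
\]
So $\dim_H\mathcal C\ge s+1$ for every $s<3$, and $\dim_H\mathcal C=4$.
\end{proof}

The statement about the matrices $A_\epsilon$ follows from the Main Theorem and Remark~\ref{rem:saf}.

\section{Conclusion}
The singular hexagon of fictitious play governs the replicator flow of a rock--paper--scissors game at high energy. It forces horseshoes for every choice of payoffs, and its period determines the leading term of the entropy. The two matching estimates also give a chaotic set of full dimension, but they say nothing about its volume, nor about orbits close to the equilibrium.

\begin{question}
Let $A$ be a rock--paper--scissors game.
\begin{enumerate}
\item Does the set of points with a positive Lyapunov exponent have positive Lebesgue measure?
\item Is $\htop(\phi|\Sigma_E)>0$ for every $E>\min H$?
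\end{enumerate}
\end{question}

Our proof uses the fact that the six subgames form a closed chain. In other zero-sum games an orbit of fictitious play can follow an edge of this kind for a while and then leave.

\begin{question}
For $n\ge3$, does the replicator flow of almost every $n\times n$ zero-sum game with a completely mixed equilibrium have positive topological entropy on all high energy levels?
\end{question}

\begin{thebibliography}{99}
\bibitem{AC} M.~A.~D. Aguiar and S.~B.~S.~D. Castro. Chaotic switching in a two-person game. {\em Physica D} 239 (2010).
\bibitem{ADP} H.~N. Alishah, P.~Duarte and T.~Peixe. Asymptotic dynamics of Hamiltonian polymatrix replicators. {\em Nonlinearity} 36 (2023).
\bibitem{ACW} A.~Avila, S.~Crovisier and A.~Wilkinson. $C^1$ density of stable ergodicity. {\em Adv. Math.} 379 (2021).
\bibitem{BP} J.~P. Bailey and G.~Piliouras. Multi-agent learning in network zero-sum games is a Hamiltonian system. {\em Proc. AAMAS} (2019).
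\bibitem{CP} Y.~K. Cheung and G.~Piliouras. Vortices instead of equilibria in minmax optimization: chaos and butterfly effects of online learning in zero-sum games. {\em Proc. COLT} (2019).
\bibitem{Fe} H.~Federer. {\em Geometric Measure Theory}. Springer, 1969.
\bibitem{Hof} J.~Hofbauer. Evolutionary dynamics for bimatrix games: a Hamiltonian system? {\em J. Math. Biol.} 34 (1996).
\bibitem{HSV} J.~Hofbauer, S.~Sorin and Y.~Viossat. Time average replicator and best-reply dynamics. {\em Math. Oper. Res.} 34 (2009).
\bibitem{Ka} A.~Katok. Lyapunov exponents, entropy and periodic orbits for diffeomorphisms. {\em Publ. Math. IH\'ES} 51 (1980).
\bibitem{KY} J.~Kennedy and J.~A. Yorke. Topological horseshoes. {\em Trans. Amer. Math. Soc.} 353 (2001).
\bibitem{MPP} P.~Mertikopoulos, C.~Papadimitriou and G.~Piliouras. Cycles in adversarial regularized learning. {\em Proc. SODA} (2018).
\bibitem{Mo} J.~Moser. {\em Stable and Random Motions in Dynamical Systems}. Princeton University Press, 1973.
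\bibitem{Ol} C.~Olszowiec. Complex behaviour in cyclic competition bimatrix games. Preprint, 2016.
\bibitem{OvS} G.~Ostrovski and S.~van Strien. Piecewise linear Hamiltonian flows associated to zero-sum games: transition combinatorics and questions on ergodicity. {\em Regul. Chaotic Dyn.} 16 (2011). arXiv:1011.2018.
\bibitem{Pa} R.~S. Palais. Extending diffeomorphisms. {\em Proc. Amer. Math. Soc.} 11 (1960).
\bibitem{PZ} D.~Papini and F.~Zanolin. Fixed points, periodic points, and coin-tossing sequences for mappings defined on two-dimensional cells. {\em Fixed Point Theory Appl.} (2004).
\bibitem{Ru} D.~Ruelle. An inequality for the entropy of differentiable maps. {\em Bol. Soc. Brasil. Mat.} 9 (1978).
\bibitem{SAF} Y.~Sato, E.~Akiyama and J.~D. Farmer. Chaos in learning a simple two-person game. {\em Proc. Natl. Acad. Sci. USA} 99 (2002).
\bibitem{SC} Y.~Sato and J.~P. Crutchfield. Coupled replicator equations for the dynamics of learning in multiagent systems. {\em Phys. Rev. E} 67 (2003).
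\bibitem{vS} S.~van Strien. Hamiltonian flows with random-walk behavior originating from zero-sum games and fictitious play. {\em Nonlinearity} 24 (2011). arXiv:0906.2058.
\bibitem{vSS} S.~van Strien and C.~Sparrow. Fictitious play in $3\times3$ games: chaos and dithering behaviour. {\em Games Econom. Behav.} 73 (2011).
\bibitem{Yo} L.-S. Young. Dimension, entropy and Lyapunov exponents. {\em Ergodic Theory Dynam. Systems} 2 (1982).
\end{thebibliography}

\end{document}
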